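# Blockers for plane spanning trees beyond straight lines: combs and Sturmian brooms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller, Perles, Rivera-Campo and Urrutia-Galicia proved that the smallest edge sets meeting all plane spanning trees of a straight-line drawing of $K_n$ are the stars and the combs. We classify these sets in every simple drawing of $K_n$ in which no edge crosses all three sides of a triangle. This includes all pseudolinear, spherical, generalized convex, two-page and separable drawings. Exactly one new family appears, and it is governed by Sturmian words. The classification holds in no larger class of drawings closed under vertex deletion. In arbitrary simple drawings, we show that the smallest blocking sets are plane spanning trees and that every tree occurs.

## 1. Introduction

In a *simple drawing* $D$ of $K_n$ ($n\ge2$) on the oriented sphere, edges are simple arcs passing through no vertices. Any two edges share at most one point, which is a common endpoint or a proper crossing. A subgraph is *plane* if no two of its edges cross. An edge set is *blocking* if it shares an edge with every plane spanning tree. A *blocker* is a blocking set of minimum size.

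### Previous results

In a straight-line drawing, a *geometric comb* is a plane spanning tree with three properties: its convex hull edges form a path; all vertices off this path are leaves attached to interior vertices of the path; and no line spanned by one of its edges crosses another of its edges.

**Theorem (Keller, Perles, Rivera-Campo, Urrutia-Galicia [8]).** *The blockers of a straight-line drawing of $K_n$ are exactly the spanning stars and the geometric combs.*

The size $n-1$ is due to Perles (see [8]). For points in convex position, the theorem also follows from Hernando [6] and Károlyi, Pach and Tóth [7]. Later work characterized blockers for other families in convex position, such as Hamiltonian paths [9] and triangulations [10]. In simple drawings, the related Ramsey problem for plane spanning trees was studied in [1]. To my knowledge, the theorem above is still the strongest classification of spanning tree blockers, and none was known beyond straight-line drawings.

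### New results

Call a simple drawing **twist-free** if no edge crosses all three sides of a triangle.

A drawing is *separable* [2] if each edge extends to a simple closed curve meeting every other edge at most once. Two closed curves cross an even number of times, so separable drawings are twist-free. By [2], separable drawings include the following two classes.

- *Two-page drawings*: the vertices lie on a line and the edges are half-circles.
- *Generalized convex drawings* [3]: every triangle has a closed side that contains each edge whose endpoints lie in that side. These include the straight-line, pseudolinear and spherical geodesic drawings.

For irrational $\theta\in(0,1)$ and $\ell\ge2$, put
$$c_\ell=c_\ell(\theta)=\lfloor \ell\theta\rfloor-\lfloor(\ell-1)\theta\rfloor\in\{0,1\}.$$
Then $c_2c_3\dots$ is the characteristic Sturmian word of slope $\theta$ (see [11]). Note that $c_\ell(1-\theta)=1-c_\ell(\theta)$.

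Let $P=v_0v_1\dots v_N$ be a path with $N\ge3$. Its *chords* are the edges $v_iv_j$ of *length* $j-i\in\{2,\dots,N-1\}$. We call $P$ a **$\theta$-path** if, in the drawing induced by its vertices:

- no edge of the cycle $v_0v_1\dots v_Nv_0$ is crossed;
- a chord of length $\ell$ lies to the left of this directed cycle if $c_\ell=0$, and to the right if $c_\ell=1$.

A path is **convex** if it has at most two edges, or is a $\theta$-path with all chords on the same side. A **comb** is a spanning tree all of whose paths are convex. In particular, spanning stars are combs.

A **Sturmian broom** is a spanning tree consisting of a path $v_1\dots v_{N-1}$ ($N\ge4$), a nonempty set $X$ of leaves at $v_1$, and a nonempty set $Y$ of leaves at $v_{N-1}$, such that for a single $\theta$ all the paths $xv_1\dots v_{N-1}y$ ($x\in X$, $y\in Y$) are $\theta$-paths. All choices of $\theta,N,|X|,|Y|$ occur in two-page drawings: place $X,v_1,\dots,v_{N-1},Y$ in this order and assign pages according to $c$.

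**Theorem 1.** *The blockers of a twist-free drawing of $K_n$ are exactly the combs and the Sturmian brooms. All of them are caterpillars.*

**Corollary 2.**

(a) *In a generalized convex drawing, the blockers are exactly the combs. In a straight-line drawing, these are the spanning stars and the geometric combs.*

(b) *In a two-page drawing with vertices $0,\dots,n-1$ in order, $n\ge4$, the path $0,1,\dots,n-1$ is blocking if and only if, for some $\theta$, every chord of length $\ell$ lies on page $c_\ell(\theta)$. Exactly $\sum_{q=1}^{n-2}\varphi(q)$ page assignments of the chords have this property, where $\varphi$ is Euler's function.*

Thus the theorem of [8] is a special case of Theorem 1. Our proof does not use it.

**Theorem 3.**

(a) *In every simple drawing of $K_n$, every blocker is a plane spanning tree.*

(b) *Every tree on $n\ge2$ vertices is a blocker in some simple drawing of $K_n$.*

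(c) *If a simple drawing is not twist-free, then some five vertices induce a drawing with a blocker that is neither a comb nor a Sturmian broom.*

By (c), the twist-free drawings are the largest class closed under vertex deletion in which Theorem 1 holds. We do not classify the blockers outside this class, nor do we extend the bounded-diameter refinements of [8].

### Tools and conventions

We use the following result, also stated as [5, Lemma 1].

**Lemma 4 (Fulek and Ruiz-Vargas [4]).** *Let $F$ be a connected plane subgraph, with at least one edge, of a simple drawing of $K_n$. For every vertex $v\notin V(F)$, at least two edges from $v$ to $V(F)$ cross no edge of $F$.*

We also use the standard fact that a simple drawing of $K_4$ has at most one crossing. If it has one, the drawing is a plane wheel whose hub is the crossing point.

When vertices are integers, we write edges as $[i,j]$. Edges $[i,k]$ and $[j,l]$ *interleave* if $i<j<k<l$. The following properties of a $\theta$-path are immediate from the Jordan curve theorem.

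- Two chords cross exactly when they interleave and lie on the same side. In particular, interleaving chords of equal length cross.
- Every chord has an endpoint that is an interior vertex of the path. The side of the chord can be read locally at any such endpoint.
- Every subpath with at least three edges is a $\theta$-path, and the reversed path is a $(1-\theta)$-path.

## 2. Arbitrary simple drawings

**Lemma 5.** *Let $B$ be an edge set, and let $F$ be a plane tree with at least one edge and no edge in $B$. Call an edge of $B$ live if it crosses no edge of $F$. Suppose the vertices outside $F$ can be ordered so that each has at most one live edge to the set consisting of $V(F)$ and the earlier vertices. Then $B$ is not blocking.*

*Proof.* Add the vertices in order. At each step, Lemma 4 gives two edges to the current tree that do not cross it. Such an edge is live if it belongs to $B$, so one of the two is not in $B$. Add that edge. ∎

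**Lemma 6.** *Every blocker $B$ is a spanning tree. Every subtree of $B$ with at least one edge is a blocker in the drawing induced by its vertices.*

*Proof.* Spanning stars are blocking, so $|B|\le n-1$. Hence some component $A$ of the spanning graph $B$ is a tree, possibly a single vertex. Suppose $A$ is not spanning. Choose a vertex $a$ of $A$, and let $F$ be the star joining $a$ to all vertices outside $A$. Order the remaining vertices by their distance from $a$ in $A$. Lemma 5 gives a contradiction.

For the second statement, suppose a plane tree $F$ spans the vertices of a subtree $B'$ and avoids its edges. Then $F$ avoids $B$. Order the other vertices by their distance from $B'$ in $B$. Lemma 5 again gives a contradiction. So $B'$ is blocking in the induced drawing, and it has minimum size by the first statement. ∎

In particular, every blocking spanning tree is a blocker.

*Proof of Theorem 3(a).* Suppose two edges of a blocker cross. By Lemma 6, we may assume that the blocker is a path $0,1,\dots,N$ with $N\ge3$, and that $[0,1]$ crosses $[N-1,N]$. We construct a double star avoiding it, in the spirit of [8, Section 3].

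On $\{1,\dots,N-1\}$, write $u\to v$ if $[0,u]$ crosses $[v,N]$. For a nonempty subset $U$, apply Lemma 4 to the vertex $N$ and the star from $0$ to $U$. It shows that some $v\in U$ receives no arc from $U$. Hence there is a linear order in which all arcs point forward. In this order, $1$ precedes $N-1$.

Join $N$ to the vertices up to and including $1$ in this order, join $0$ to the later ones, and add $[0,N]$. This is a plane spanning tree avoiding the path, a contradiction. ∎

Consider the following condition on a spanning tree $B$.

> $(*)$ For every edge $uv$ of $B$, every $x\ne u$ in the component of $B-uv$ containing $u$, and every $y\neq v$ in the component containing $v$, the edges $uy$ and $vx$ cross.

Combs satisfy $(*)$, because $x,u,v,y$ lie in this order on a convex path. The next proof is a tree version of the argument in [8, Section 6].

**Lemma 7.** *A spanning tree satisfying $(*)$ meets every plane spanning subgraph without isolated vertices. In particular, it is a blocker.*

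*Proof.* Suppose such a subgraph $H$ avoids $B$. For each vertex $u$, choose an $H$-neighbour $h(u)$, and mark the first edge of the $B$-path from $u$ to $h(u)$. There are $n$ vertices and $n-1$ edges, so some edge $uv$ is marked from both ends. Since $H$ avoids $B$, we have $h(u)\ne v$ and $h(v)\ne u$. By $(*)$, the edges $uh(u)$ and $vh(v)$ cross, a contradiction. ∎

*Proof of Theorem 3(b).* Every tree arises from one edge by repeatedly choosing a leaf $v$ and attaching new leaves $w_1,\dots,w_k$ to it. We show that this operation can preserve $(*)$.

Let $vx_1,\dots,vx_m$ be all the edges at $v$ in cyclic order, where $vx_1$ is the tree edge. Outside a small disc around $v$, replace each $vx_i$ by $k+1$ parallel copies sharing only $x_i$. These meet the boundary of the disc in a group $G_i$ of $k+1$ points. Place $w_1,\dots,w_k,v$ in the disc so that
$$G_1,\dots,G_m,w_1,\dots,w_k,v$$
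are in convex position in this order. For each $i$, match $G_i$ to $\{w_1,\dots,w_k,v\}$ by pairwise disjoint segments. Join $w_1,\dots,w_k,v$ to each other by segments.

The new drawing is simple. Each $x_1w_j$ crosses each $x_iv$ with $i\ge2$, which is $(*)$ at $x_1v$. At the other old tree edges, $(*)$ persists because $x_iw_j$ crosses every old edge that $x_iv$ crossed. At the new leaf edges it is vacuous. Lemma 7 finishes the proof. ∎

**Lemma 8.** *A simple drawing is twist-free if and only if no two edges $bd,bd'$, directed away from $b$, cross an edge $ac$ in opposite directions.*

*Proof of Lemma 8 and Theorem 3(c).* Suppose $ac$ crosses all three sides of a triangle. Direct each side so that it crosses $ac$ from left to right. Some vertex of the triangle has one incoming and one outgoing side, and we take it as $b$.

Conversely, suppose $bd,bd'$ cross $ac$ in opposite directions at $p,p'$. Name them so that $a,p,p',c$ occur in this order. The arcs $bp$, $pp'$, $p'b$ form a Jordan curve $\Gamma$. The tails $pa$ and $pd$ lie on one side of $\Gamma$. Since the crossing directions are opposite, the tails $p'c$ and $p'd'$ lie on the other side. Every edge between $\{a,d\}$ and $\{c,d'\}$ must therefore meet $\Gamma$. Adjacent edges do not cross, so
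$$dd'\text{ crosses }ac,\qquad ad'\text{ crosses }bd,\qquad cd\text{ crosses }bd'.$$
Thus $ac$ crosses all three sides of $bdd'$, which proves Lemma 8.

These crossings also show that the path $d,a,b,c,d'$ satisfies $(*)$. It is therefore a blocker on its five vertices. It is not a $\theta$-path, because $dd'$ is crossed. This proves Theorem 3(c). ∎

## 3. Two lemmas on Sturmian words

Fix an irrational $\theta\in(0,1)$. Write $f(i)=\lfloor i\theta\rfloor$ and $s_i=i\theta-f(i)$. Give an edge $[i,j]$ of length $j-i\ge2$ the *colour* $c_{j-i}$. A graph on an integer interval is *admissible* if all its edges have length at least $2$ and no two edges of the same colour interleave.

**Lemma 9.** *For $N\ge1$, an admissible forest on $\{0,\dots,N\}$ has at most $N-1$ edges.*

*Proof.* We first show by induction on $N\geq0$ that an admissible forest with all edges of colour $1$ has at most $f(N)$ edges. This is clear for $N\le1$, so let $N\ge2$.

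Suppose $[0,N]$ is absent. Let $k$ be the largest neighbour of $0$, or $k=1$ if $0$ is isolated. No edge passes over $k$, so there are at most $f(k)+f(N-k)\le f(N)$ edges.

Suppose $[0,N]$ is present, so that $c_N=1$. Delete it, and let $k<N$ be the largest vertex in the component of $0$. There is no remaining edge $[i,j]$ with $i\le k<j$. Indeed, such an edge would lie outside that component, and so would interleave with an edge of the path from $0$ to $k$. The original number of edges is therefore at most
$$1+f(k)+f(N-1-k)\le 1+f(N-1)=f(N).$$

Replacing $\theta$ by $1-\theta$ gives the bound for colour $0$. The total is at most $\lfloor N\theta\rfloor+\lfloor N(1-\theta)\rfloor=N-1$. ∎

**Corollary 10.** *In any simple drawing, every Sturmian broom is a blocker.*

*Proof.* Suppose a plane spanning tree avoids the broom. Map $X$ to $0$, $v_i$ to $i$, and $Y$ to $N$, discarding loops and repeated edges. The image is a connected graph on $\{0,\dots,N\}$ with no edge of length $1$. Two interleaving edges of equal colour would come from crossing chords of a single path $xv_1\dots v_{N-1}y$. So the image is admissible, and any spanning tree of it contradicts Lemma 9. ∎

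The next lemma will produce a spanning tree at the first deviation from a Sturmian word. Call $M$ a *record* if $s_i<s_M$ for all $1\le i<M$.

**Lemma 11.** *Let $M\ge2$ and $c_M=0$. There is an admissible spanning forest on $\{0,\dots,M+1\}$ such that:*

1. *it has three components, containing $0$, $M$ and $M+1$ respectively;*
2. *all edges at $M+1$ have colour $0$;*
3. *all edges have length less than $M$, except for the edge $[1,M+1]$ when $M$ is a record.*

*Proof.* For $m\ge2$, we have $c_m=0$ exactly when $s_m>\theta$. For $0<i<m$,
$$f(i)+f(m-i)=\begin{cases}f(m)&\text{if }s_i<s_m,\\ f(m)-1&\text{if }s_i>s_m.\end{cases}\tag{1}$$
Let $a$ be the least positive integer with $s_a\ge s_M$. Then $2\le a\le M$, and $a$ is a record. Subtracting consecutive instances of (1), once with $m=M$ and once with $m=a$, gives
$$c_i=c_{M+1-i}\quad\text{and}\quad c_i=c_{a+1-i}\qquad(2\le i<a).\tag{2}$$
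We use induction on $M$.

*Case $a=M$.* Take the edge $[1,M+1]$. For $2\le i<M$, take $[0,i]$ if $c_i=1$, and $[i,M+1]$ otherwise. By (2), the edges of colour $1$ form a star at $0$, and those of colour $0$ form a star at $M+1$. The vertex $M$ is isolated. This forest has all the required properties.

*Case $a<M$.* Put $b=M-a$. Comparing (1) for $m=M$ at $i=a-1$ and $i=a$ gives $c_a=0$ and $c_{b+1}=1$. Also $s_b=1+s_M-s_a>s_M>\theta$, so $b\ge2$ and $c_b=0$. By (2),
$$c_{b+d}=c_{a+1-d}=c_d\qquad(2\le d<a).\tag{3}$$

Take the forest for $b$ and translate it to $\{a,\dots,M+1\}$. Its components contain $a$, $M$ and $M+1$ respectively. Add the edge $[0,a]$, which has colour $0$. For $1\le d<a$, attach the vertex $a-d$ as follows.

- If $d\ge2$ and $c_d=0$, join it to $a$. This edge has colour $0$.
- Otherwise join it to $M$. This edge has length $b+d$, so it has colour $1$, by (3) or by $c_{b+1}=1$.

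The new edges of colour $0$ share the endpoint $a$ and lie in $\{0,\dots,a\}$, so they interleave with no edge of colour $0$. The new edges of colour $1$ share the endpoint $M$. An old edge can interleave with one of them only if it ends at $M+1$, and then it has colour $0$. So the forest is admissible. Properties 1–3 hold by construction. ∎

## 4. Paths in blockers

From now on the drawing is twist-free.

**Proposition 12.** *Every path with at least three edges in a blocker is a $\theta$-path for some $\theta$.*

*Proof.* Let the path be $P=0,1,\dots,N$, and put $M=N-1$. By Lemma 6, we may restrict the drawing to $V(P)$, where $P$ is blocking. We use induction on $N$.

If $N=3$, the complementary path $2,0,3,1$ is not plane, so $[0,2]$ crosses $[1,3]$. This is the only crossing of the $K_4$, so $P$ is convex.

Let $N\ge4$. By induction, each of $P^-=0,\dots,M$ and $P^+=1,\dots,N$ is a $\theta$-path, possibly with different slopes.

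**Step 1: no edge of $P$ is crossed.** The four endpoints of such a crossing must include both $0$ and $N$. Also, $P$ is plane by Theorem 3(a). Up to reversing $P$, two cases remain.

*Case A: $[0,N]$ crosses $[k,k+1]$.* Apply Lemma 5 with $F$ the single edge $[0,N]$ and the order $1,\dots,k,M,M-1,\dots,k+1$. The edge $[k,k+1]$ is not live, so $P$ is not blocking, a contradiction.

*Case B: $e=[j,N]$ crosses $[0,1]$, where $2\le j\le N-2$.* We claim that $e$ crosses no edge $[0,k]$ with $j\le k\le M$.

Otherwise take the least such $k$, and note that $k>j$. The chords $[0,k-1]$ and $[1,k]$ of $P^-$ have equal length, so they cross at a point $p$. The edge $e$ does not cross $[0,k-1]$, by minimality. It does not cross $[1,k]$, because it crosses the other two sides of the triangle $0,1,k$.

In the $K_4$ on $0,1,k-1,k$, consider the triangular faces with corners $0,1,p$ and $0,k,p$. The edge $e$ crosses the boundary of each exactly once, and its endpoints lie on neither boundary. So each of these disjoint open faces contains an endpoint of $e$, and one of them contains $j$. The possibly trivial subpath $j,\dots,k-1$ of $P^-$ does not meet the boundary of that face. Thus $k-1$ lies in an open face of a $K_4$ of which it is a vertex. This is absurd, and the claim follows.

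Hence $e$ and the edges $[0,k]$, $j\le k\le M$, form a plane tree $F$ avoiding $P$. Since $[0,1]$ is not live, Lemma 5 applies with the order $j-1,\dots,1$. This is again a contradiction.

**Step 2: $[0,N]$ is not crossed.** By Step 1, $Z=P\cup[0,N]$ is a Jordan curve. An edge $[j,k]$ crossing $[0,N]$ crosses $Z$ exactly once, so it leaves $P$ on different sides at $j$ and at $k$. This is impossible if $j,k$ are both interior to $P^-$ or both interior to $P^+$. So the edge is $[1,M]$.

We may assume that $[1,M]$ crosses $[0,2]$. For $N=4$, they are interleaving chords of equal length in $P^-$. For $N\ge5$, the chords of length $2$ in $P^-$ and in $P^+$ all lie on the same side, as we see by reading the side of $[2,4]$ at $2$. The edge $[1,M]$ leaves $P$ on that side at one of its ends. Reversing $P$ if necessary, this end is $1$. Then $[1,M]$ and $[0,2]$ lie on the same side in $P^-$, and they cross.

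The edge $[1,M]$ also crosses $[2,N]$, since these chords of $P^+$ have equal length. So it crosses all three sides of the triangle $0,2,N$, a contradiction.

**Step 3: the sides of the chords.** Now $Z$ is uncrossed. Label its left side $0$ and its right side $1$, and let $P^-$ be a $\theta$-path. For $2\le\ell<M$, every chord of length $\ell$ is a chord of $P^-$ or of $P^+$, and $[1,1+\ell]$ is a chord of both. Hence all chords of length $\ell<M$ lie on side $c_\ell(\theta)$. Only $[0,M]$ and $[1,N]$ remain.

It suffices to find a slope that works for either labelling of the sides. By exchanging the labels and replacing $\theta$ with $1-\theta$, we may therefore assume $c_M=0$. If both remaining chords lie on side $0$, we are done. Otherwise, using the length-preserving relabelling $i\mapsto N-i$, assume that $[0,M]$ lies on side $1$.

Suppose that $M$ is not a record, or that $[1,N]$ lies on side $0$. Then each edge of the forest in Lemma 11 lies on the side given by its colour, so the forest is plane. Add $[0,M]$ and $[0,N]$. The first interleaves only with edges at $N$, which lie on side $0$, and the second is uncrossed. We obtain a plane spanning tree avoiding $P$, a contradiction.

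So $M$ is a record and both chords lie on side $1$. Then $(1-s_M)/M<(1-s_i)/i$ for $1\le i<M$. Choose an irrational $\theta'$ slightly larger than $\theta+(1-s_M)/M$. We have $\lfloor i\theta'\rfloor=\lfloor i\theta\rfloor$ for $1\le i<M$, and $\lfloor M\theta'\rfloor=\lfloor M\theta\rfloor+1$. Thus $\theta'\in(0,1)$ gives the correct side for every chord. ∎

## 5. Proof of Theorem 1

Combs and Sturmian brooms are blockers, by Lemma 7 and Corollary 10. For the converse, let $B$ be a blocker.

**Lemma 13.** *If $v_0v_1\dots v_N$ is a $\theta$-path in $B$ and $v_0'\ne v_2$ is a $B$-neighbour of $v_1$, then $v_0'v_1\dots v_N$ is a $\theta$-path for the same $\theta$. The same holds at the other end.*

*Proof.* By Proposition 12, it suffices to compare the sides of one chord of each length $\ell$ in the two paths. For $\ell\le N-2$, use the common chord $v_1v_{1+\ell}$ and read its side at $v_{1+\ell}$.

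For $\ell=N-1$, consider the Jordan curve $v_1\dots v_Nv_1$. Each of $v_{N-1}v_0$ and $v_{N-1}v_0'$ crosses it exactly once, on $v_1v_N$. By Lemma 8, they cross in the same direction. So they leave $v_{N-1}$ on the same side. ∎

Call a $\theta$-path with at least four edges *critical* if its two longest chords lie on one side and all its other chords lie on the other side.

**Lemma 14.** *If $P=0,1,\dots,N$ is a critical path in $B$, then the vertices $2,\dots,N-2$ have degree $2$ in $B$.*

*Proof.* Suppose that $k$, with $2\le k\le N-2$, has a $B$-neighbour $z\notin V(P)$. We construct a plane tree on $V(P)\cup\{z\}$ avoiding $B$, contrary to Lemma 6.

Put $M=N-1$. Let $O$ be the open side of the cycle $P\cup[0,N]$ containing $[0,M]$ and $[1,N]$, and let $I$ be the other side. The chords $[0,k]$ and $[k,N]$ divide $I$ into three open regions: $L$ with corners $0,\dots,k$; $R$ with corners $k,\dots,N$; and $\Delta$ with corners $0,k,N$.

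The path $k-1,k,\dots,N$ is convex, with its chords in $I$. Apply Lemma 13 to replace $k-1$ by $z$. It follows that for $k<i<N$, the edge $iz$ starts from $i$ in $R$, crosses $[k,N]$ into $\Delta$, and never returns to $R$. Symmetrically, for $0<i<k$, the edge $iz$ starts in $L$, crosses $[0,k]$ into $\Delta$, and never returns to $L$. In particular, $z\in\Delta$ or $z\in O$.

*Case 1: $z\in\Delta$.* For $k<i<N$, the edge $iz$ stays in $\Delta$ after entering it, since otherwise it would cross all three sides of $\Delta$. The edge $z0$ can leave $\Delta$ only through $[k,N]$, and $zN$ only through $[0,k]$. The $K_4$ on $0,k,N,z$ has at most one crossing, so one of these two edges, say $g$, lies in $\Delta$. The required plane tree has the edges
$$[0,j]\ \ (2\le j\le k),\qquad iz\ \ (k<i<N),\qquad [1,N],\quad[0,N],\quad g.$$

*Case 2: $z\in O$.* The edge $Mz$ must leave $\Delta$. It cannot leave through $[0,k]$, because $zM$ and $z1$ would then cross $[0,k]$ in opposite directions, contrary to Lemma 8. So it leaves through $[0,N]$. Symmetrically, so does $1z$.

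The chords $[0,M]$ and $[1,N]$ cross at a point $p$ and divide $O$ into four regions. Let $W$, $W_0$ and $W_N$ be the triangular regions with corners $\{0,N,p\}$, $\{0,1,p\}$ and $\{M,N,p\}$ respectively.

The edge $Mz$ enters $W$ through $[0,N]$. It cannot cross $[0,M]$, so it can leave $W$ only across $[1,N]$, into $W_N$. It could not then leave $W_N$, whose sides lie on $[1,N]$ and on edges at $M$. Hence $z\in W\cup W_N$. Symmetrically, $z\in W\cup W_0$. Thus $z\in W$, and $Mz$ stays in $W$ after entering it.

The edge $z0$ can leave $W$ only across $[1,N]$. It does not do so, because the $K_4$ on $0,1,N,z$ already contains the crossing of $1z$ with $[0,N]$. So $z0$ lies in $W$, and symmetrically so does $zN$.

Finally, the part of $Mz$ in $I$ joins $M$ to an interior point of $[0,N]$. A chord $[0,j]$ with $2\le j\le N-2$ does not separate these two points in the closure of $I$. So it crosses $Mz$ an even number of times, hence not at all. The required plane tree has the edges
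$$[0,j]\ \ (2\le j\le N-2),\qquad [1,N],\quad Mz,\quad z0,\quad zN. \qquad ∎$$

*Completion of the proof.* Suppose $B$ is not a comb, and let $P=v_0\dots v_K$ be a longest non-convex path in $B$. By Proposition 12, it is a $\theta$-path. Let $M$ be least with $c_M\ne c_2$, so that $3\le M<K$. Every subpath of $P$ with $M+1$ edges is critical. Lemma 14, applied to all these subpaths, shows that $v_2,\dots,v_{K-2}$ have degree $2$ in $B$.

Let $X$ be the set of $B$-neighbours of $v_1$ other than $v_2$, and let $Y$ be the set of $B$-neighbours of $v_{K-1}$ other than $v_{K-2}$. By Lemma 13, all paths $xv_1\dots v_{K-1}y$ with $x\in X$, $y\in Y$ are $\theta$-paths, and so are non-convex. If some $x$ or $y$ were not a leaf, one of these paths would extend to a longer non-convex path. Thus $B$ is a Sturmian broom.

It remains to show that a comb is a caterpillar. Otherwise some vertex $v$ has three neighbours $b_1,b_2,b_3$, with further neighbours $a_1,a_2,a_3$. By Lemma 13, the side $\sigma_i$ containing the chords of the directed path $a_ib_ivb_j$ does not depend on $j\ne i$. The path $a_ib_ivb_ja_j$ is convex, and reversal exchanges left and right. Hence $\sigma_i\ne\sigma_j$ for all $i\neq j$, which is impossible with only two sides. ∎

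## 6. Proof of Corollary 2

**(a)** As shown above, a blocker that is not a comb contains a critical path $0,\dots,N$. Put $M=N-1$ and consider the triangle $0,1,M$. The edge $[2,N]$ crosses exactly one of its edges, namely $[1,M]$. So $2$ and $N$ lie on different sides of the triangle. But $[0,2]$ crosses $[1,M]$, and $[1,N]$ crosses $[0,M]$. Thus neither closed side contains all edges between its vertices, and the drawing is not generalized convex.

Now consider a straight-line drawing. A path is convex exactly when its vertices are in convex position in the order of the path. In a path of a geometric comb, the line through any edge has the rest of the path on one side. So geometric combs are combs.

Conversely, let $B$ be a comb that is not a star. Any two of its edges lie on a convex path, so no line spanned by one crosses another. Let $uv$ be an edge of $B$ joining two non-leaves. By $(*)$, all other vertices lie on one side of the line $uv$, so $uv$ is a hull edge. The non-leaves therefore form a path $Q$ along the hull.

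Let $u$ be an end of $Q$, let $uv$ be its edge in $Q$, let $uw$ be the other hull edge at $u$, and let $x$ be a leaf at $u$. If $uw\notin B$, then $w$ lies in the component of $B-uv$ containing $v$. By $(*)$, the hull edge $uw$ crosses $vx$, which is impossible. So $B$ extends $Q$ by a hull edge at each end. All remaining vertices are leaves attached to $Q$, and $B$ is a geometric comb.

**(b)** The cycle $0,1,\dots,n-1,0$ is uncrossed, and its two sides contain the chords of the two pages. So the criterion follows from Theorem 1.

The word $c_2\dots c_{n-2}$ determines, and is determined by, the numbers $\lfloor\ell\theta\rfloor$ for $1\le\ell\le n-2$. These numbers are nondecreasing in $\theta$, and they change exactly at the fractions with denominator at most $n-2$. Those fractions divide $(0,1)$ into $\sum_{q=1}^{n-2}\varphi(q)$ intervals. ∎

**Example.** Take $\theta$ slightly below $1/2$, so that chords of even length lie on one page and chords of odd length on the other. The path $0,1,\dots,n-1$ meets every plane spanning tree. For $n=6$, it misses the plane perfect matching $[0,2],[1,4],[3,5]$. In straight-line drawings, by contrast, every blocker meets all plane spanning subgraphs without isolated vertices [8]. That property extends to generalized convex drawings, by Corollary 2(a) and Lemma 7, but fails for two-page drawings.
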